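\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\LT}{\mathcal{T}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LE}{\mathcal{E}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Uniform Spanning Tree on Bordered Surfaces,\\
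Crossing Probabilities in Every Topology, and\\
Twisted Symplectic Fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the probability of every topological configuration of the Peano curves of the uniform spanning tree (UST) on a bordered surface of arbitrary topology, both on finite graphs and in the scaling limit. Flat $\SL$-connections, the standard tool for such problems, do not separate these configurations. We couple symplectic fermions instead to flat connections for the supergroup $\SL\ltimes\C^{0|2}$, and prove that the isotopy classes of Peano curves label a basis of the gauge-invariant functions. The UST weights are the coefficients of the fermionic partition function in this basis. They are recovered by inverting a universal unitriangular matrix.

In the scaling limit, the partition function is a conformally invariant Fredholm Pfaffian, and the inversion formula converges absolutely. Thus the topological correlations of the UST and the twisted partition functions of this $c=-2$ theory determine each other. We also show that all connection probabilities of a fixed number of vertices, in graphs of bounded genus, can be computed in polynomial time.

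\medskip
\noindent\textbf{Keywords:} crossing probability, flat connection, (logarithmic) conformal field theory, Riemann surface, symplectic fermion, uniform spanning tree

\noindent\textbf{MSC:} 82B20, 60K35, 05C05, 57K31
\end{abstract}

\tableofcontents

\section{Introduction}

The planar \emph{uniform spanning tree} (UST) is one of the few critical lattice models whose conformal invariance is a theorem: its Peano curve converges to $\mathrm{SLE}_8$~\cite{LSW04}. The limit is expected to be a logarithmic \emph{conformal field theory} (CFT) of central charge $c=-2$. Liu, Peltola \& Wu~\cite{LPW} gave evidence for this by computing the limiting probabilities of all connection patterns of the Peano curves in a simply connected polygon. Their formulas are ratios of solutions to BPZ equations, with logarithmic asymptotics. Chen, Huang \& Wu~\cite{CHW26} have since shown that these solutions span the whole M\"obius covariant solution space. As stressed in~\cite{LPW}, however, it has been unclear which theory describes the model as a whole.

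A candidate theory should account for the UST on every surface. The obvious candidate is the \emph{symplectic fermion}~\cite{Kau00}, a Gaussian field with two anticommuting components. In the disc it suffices, because all connection probabilities are functions of the response matrix~\cite{KW11}. On other surfaces the fermions must be coupled to a flat connection in order to see how paths wind. Using the $\SL$ bundle Laplacian of~\cite{Ken11}, Kenyon \& Wilson~\cite{KW15} solved the annulus with a single node on one of its boundary circles, as well as several small configurations. The general surface remained open. There is a real obstruction: already on a pair of pants, the $\SL$ weights of distinct configurations are linearly dependent (Lemma~\ref{lem:pants}).

We remove this obstruction. The action of the symplectic fermion is invariant under $\SL$, and also under translation of the field by an anticommuting constant. We show that flat connections for this larger symmetry group detect exactly the topology of the Peano curves, on every surface.

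\subsection{Summary of main results}

A \emph{marked surface} is a compact connected oriented surface $\Sigma$ together with $N\ge1$ disjoint closed arcs $W_1,\dots,W_N\subset\partial\Sigma$, called \emph{wired}. The rest of the boundary is \emph{free}. We fix a point inside each $W_i$ and call it a \emph{node}. We exclude the disc with $N\le2$, where there is nothing to compute, and write $r$ for the rank of the free group $\pi_1(\Sigma)$.

A \emph{network} is a finite graph $G$ embedded in $\Sigma$, with conductances $c_e\ge0$, which meets $\partial\Sigma$ exactly at the nodes and has them among its vertices. Given a set $A$ of edges, thicken $A$ together with all vertices of $G$ to a subsurface $S(A)$. Its frontier in $\Sigma$ consists of $N$ arcs and some loops, the \emph{Peano curves}. The \emph{type} $\tau(A)$ is the isotopy class of $S(A)$, with the nodes held fixed. A type is \emph{reduced} if none of its Peano loops is contractible. Let $\LT$ be the set of reduced types, and put
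\begin{equation}\label{eq:Ztau}
Z_\tau(G):=\sum_{A\colon\tau(A)=\tau}\ \prod_{e\in A}c_e .
\end{equation}
In the disc, $\LT$ is the set of link patterns. On every other surface it is infinite.

A \emph{boundary condition} is a partition $\beta$ of the nodes. The UST with boundary condition $\beta$ is the random spanning tree, weighted by the conductances, of the graph in which each block of $\beta$ is identified to one vertex. Whether $A$ is such a tree depends only on its type, which must be reduced. We record this by $\LM_{\tau,\beta}\in\{0,1\}$, which generalizes the meander matrix of~\cite{LPW}. Then
\begin{equation}\label{eq:proba}
\PP_\beta[\tau(A)=\tau]=\frac{\LM_{\tau,\beta}\,Z_\tau(G)}{\sum_{\tau'}\LM_{\tau',\beta}\,Z_{\tau'}(G)} .
\end{equation}
The problem is therefore to compute the weights $Z_\tau$. Our results are the following.

\begin{itemize}
\item (Theorem~\ref{thm:basis}): The reduced types label a basis of the gauge-invariant functions of a flat $\SL\ltimes\C^{0|2}$-connection. This basis is triangular in explicit coordinates.
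\item (Theorem~\ref{thm:exact} and Corollary~\ref{cor:poly}): On every network, each $Z_\tau$ is given by a finite formula in terms of Pfaffians. For fixed topology, it can be evaluated in polynomial time.
\item (Theorems~\ref{thm:limit} and~\ref{thm:crossing}): The normalized weights and the probabilities~\eqref{eq:proba} have conformally invariant scaling limits. They are given by the same formula, applied to the continuum partition function of the symplectic fermion.
\end{itemize}

\subsection{Observables: flat connections and a basis theorem}

An \emph{odd vector} is a pair $\psi=(\psi^1,\psi^2)$ of odd elements of a Grassmann algebra. We set $q(\psi):=\psi^1\psi^2$ and normalize the Berezin integral by $\int\ud\psi\,q(\psi)=1$. Let $\GG=\SL\ltimes\C^{0|2}$ be the supergroup of maps
\[
g\psi=U\psi+\theta,\qquad\det U=1,\quad\theta\text{ an odd vector.}
\]
A \emph{flat connection} assigns an element $g_p\in\GG$ to each path $p$ in $\Sigma$. This element depends only on the homotopy class of $p$, and concatenation of paths corresponds to composition. We also attach an odd vector $\psi_i$ to each node. Up to gauge transformations, these data amount to a tuple $(g_1,\dots,g_r,\psi_1,\dots,\psi_N)$, modulo the simultaneous action of $\GG$ (by conjugation on the $g_j$). Let $\LO(\Sigma)$ be the algebra of polynomials in the entries of $U_j,\theta_j,\psi_i$ that are invariant under this action.

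Let $\Gamma$ be a finite graph drawn in $\Sigma$, possibly with crossings, whose vertices include the nodes. Define
\begin{equation}\label{eq:f}
f_\Gamma:=\int\prod_{v\text{ not a node}}\ud\psi_v\ \prod_{e=(u\to v)}q(\psi_v-g_e\psi_u)\ \in\LO(\Sigma).
\end{equation}
This does not depend on the orientation of the edges. For a set $A$ of edges of a network, $f_A$ refers to the graph formed by $A$ and all the vertices.

\begin{theorem}\label{thm:basis}
The function $f_A$ depends only on the type of $A$, and it vanishes unless this type is reduced. The resulting functions $\{f_\tau\colon\tau\in\LT\}$ have the following properties.
\begin{itemize}
\item[\textnormal{(BAS)}] \textnormal{\bf Basis:} They form a basis of $\LO(\Sigma)$.
\item[\textnormal{(TRI)}] \textnormal{\bf Triangularity:} There are a finite set $\LS$ and a bijection $\tau\mapsto m(\tau)$ from $\LT$ onto a set $\MM\subset\Z_{\ge0}^{\LS}$. There is also a family of connections and node values, parametrized by $x\in(\C^*)^{\LS}$ and finitely many odd variables, along which $f_\tau$ is a Laurent polynomial of the form
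\begin{equation}\label{eq:tri}
f_\tau=x^{m}\,\varpi_m+\sum_{n\le m,\ n\ne m}x^n\,(\cdots),\qquad m=m(\tau).
\end{equation}
Here the order is coordinatewise, the omitted factors do not involve $x$, and $\varpi_m$ is, up to sign, a monomial in the odd variables.
\end{itemize}
\end{theorem}

The set $\MM$ and the family in (TRI) are written down in Sections~\ref{subsec:normal} and~\ref{subsec:leading}. They come from an ideal triangulation of $\Sigma$, with one even parameter for each edge and one odd parameter for each triangle and each node. The odd parameter of a triangle records whether the subsurface branches inside it.

Several ingredients have precedents. For the trivial connection, the functions~\eqref{eq:f} are the fermionic forest polynomials of~\cite{CJSSS04}. For $\theta=0$ they are the weights of~\cite{Ken11,KW15}. Connections with $U=1$ detect homology, as in~\cite{KL22,LLY25}. The leading-term argument follows those for $\SL$ laminations~\cite{FG06,BW11}, and one odd coordinate per triangle also appears in super-Teichm\"uller theory~\cite{PZ19}. To our knowledge, the use of the full group $\GG$ for spanning trees, and Theorem~\ref{thm:basis}, are new.

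\subsection{Exact solution on finite graphs}

The partition function of symplectic fermions on a network is the Gaussian integral
\begin{equation}\label{eq:ZG}
Z_G(g,\psi):=\int\prod_{v\text{ not a node}}\ud\psi_v\ \exp\Big(\sum_{e=(u\to v)}c_e\,q(\psi_v-g_e\psi_u)\Big).
\end{equation}
The exponent is a quadratic form in all the odd variables. Hence the coefficient in $Z_G$ of each monomial in the odd parameters is a Pfaffian.

From now on we identify $\tau$ with $m(\tau)$, and write $|m|=\sum_sm_s$. For $n\in\MM$, let $a_n(F)$ be the coefficient of $x^n\varpi_n$ in the restriction of $F$ to the family in (TRI). Set
\begin{equation}\label{eq:T}
T_{n,m}:=a_n(f_m),\qquad n,m\in\MM .
\end{equation}
By~\eqref{eq:tri}, the matrix $T$ is unitriangular. Its entries are integers, and they do not depend on the network.

\begin{theorem}\label{thm:exact}
For every network $G$ on every marked surface,
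\begin{equation}\label{eq:exact}
Z_G=\sum_{m\in\MM}Z_m(G)\,f_m\qquad\text{and}\qquad Z_m(G)=\sum_{n\in\MM,\ n\ge m}(T^{-1})_{m,n}\;a_n(Z_G).
\end{equation}
Both sums have finitely many non-zero terms.
\end{theorem}

Any vertex can be turned into a node by removing a small disc from an adjacent face. Therefore Theorem~\ref{thm:exact} applies to arbitrary marked vertices.

\begin{corollary}\label{cor:poly}
Fix $k$ and a closed oriented surface. For graphs embedded in this surface, with positive rational conductances, the following can be computed in polynomial time:
\begin{enumerate}
\item the total weight of the spanning forests in which every tree contains one of $k$ given vertices, and which induce a given partition of these vertices;
\item the probability that the UST path between two given vertices, that is, the loop-erased random walk, contains $k$ given edges.
\end{enumerate}
\end{corollary}

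\subsection{Scaling limit results}

Suppose now that $\Sigma$ carries a flat metric with finitely many conical points and Lipschitz boundary.

\begin{definition}\label{def:disc}
A \emph{discretization} of $\Sigma$ consists of the following data, for a sequence $\delta\to0$ and a constant $K$.
\begin{itemize}
\item A triangulation of $\Sigma$ in which each $W_i$ is a union of edges. Each triangle has a $K$-bi-Lipschitz chart onto an equilateral triangle of side $\delta$, and the charts agree on common edges.
\item A measurable field $\sigma^\delta$ of symmetric matrices with eigenvalues in $[1/K,K]$.
\end{itemize}
Outside a set of triangles whose total area tends to zero, the charts are required to be affine and $\sigma^\delta=\mathrm{Id}$. For each triangle $\Delta$, define numbers $c_{e,\Delta}$ by
\begin{equation}\label{eq:energy}
\int_\Delta\langle\sigma^\delta\ud u,\ud u\rangle=\sum_{e\subset\Delta}c_{e,\Delta}\,\big(u(e^+)-u(e^-)\big)^2\qquad\text{for all $u$ affine in the chart.}
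\end{equation}
We require that $c_e:=\sum_\Delta c_{e,\Delta}\ge0$. The network $G^\delta$ is the graph of the triangulation, with each $W_i$ contracted to its node and the free boundary pushed slightly inside.
\end{definition}

The square lattice with unit conductances on a square-tiled surface is an example. Cut each square along a diagonal, which receives conductance zero, and adjust $\sigma^\delta$ in the triangles along the boundary. Lattice approximations of a planar domain also qualify, provided that they can be mapped onto it, respecting the wired arcs, by uniformly bi-Lipschitz maps that move only points near the boundary. Lastly, every conformal structure on $\Sigma$ is that of a polyhedral metric~\cite{Tro86}, which has a non-obtuse triangulation~\cite{Sar09}. Subdividing into similar triangles and taking $\sigma^\delta=\mathrm{Id}$ gives a discretization. Thus every conformal structure is covered.

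Let $Z^\delta_\circ$ be the weight of the spanning forests of $G^\delta$ with exactly one node in each tree. This is the determinant of the Laplacian with Dirichlet conditions at the nodes. In Section~\ref{subsec:continuum} we define the continuum version $\LZ(\Sigma;g,\psi)$ of~\eqref{eq:ZG} by Fredholm Pfaffians.

\begin{theorem}\label{thm:limit}
For every discretization of $\Sigma$, we have $Z_{G^\delta}/Z^\delta_\circ\to\LZ$. Moreover, for every $m\in\MM$,
\begin{equation}\label{eq:limit}
\lim_{\delta\to0}\frac{Z_m(G^\delta)}{Z^\delta_\circ}=\LZ_m(\Sigma):=\sum_{n\in\MM,\ n\ge m}(T^{-1})_{m,n}\;a_n(\LZ),
\end{equation}
and the series converges absolutely. The following properties hold.
\begin{itemize}
\item[\textnormal{(DEC)}] \textnormal{\bf Decay:} There are $C,c>0$ such that $0\le Z_m(G^\delta)/Z_\circ^\delta\le C\exp(-c|m|^{4/3})$ for all $m$ and all small $\delta$.
\item[\textnormal{(EXP)}] \textnormal{\bf Expansion:} $\LZ=\sum_{m\in\MM}\LZ_m\,f_m$.
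\item[\textnormal{(INV)}] \textnormal{\bf Conformal invariance:} Let $\Phi\colon\Sigma\to\Sigma'$ be a homeomorphism between two such surfaces, conformal in the interior and respecting the wired arcs. Then $\LZ_{\Phi(\tau)}(\Sigma')=\LZ_\tau(\Sigma)$ for all $\tau\in\LT$.
\end{itemize}
\end{theorem}

For a block $b$ of $\beta$, let $u_b$ be the harmonic function that equals $1$ on the wired arcs in $b$, vanishes on the other wired arcs, and has Neumann conditions on the free boundary. Put $\mathcal F_\beta(\Sigma):=\det\big(\int_\Sigma\langle\ud u_b,\ud u_{b'}\rangle\big)$, where $b$ and $b'$ run over all blocks but one.

\begin{theorem}\label{thm:crossing}
For every boundary condition $\beta$, the law of the type of the UST on $G^\delta$ converges in total variation, and
\[
\lim_{\delta\to0}\PP^\delta_\beta[\tau(A)=\tau]=\LM_{\tau,\beta}\,\frac{\LZ_\tau(\Sigma)}{\mathcal F_\beta(\Sigma)} .
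\]
\end{theorem}

In the disc, these are the probabilities of~\cite[Theorem~1.4]{LPW}; see Appendix~\ref{app:examples}. Scaling limits of forests on other surfaces have been constructed with Wilson's algorithm~\cite{KK17,BLR24}. The non-contractible cycles of cycle-rooted forests have been described by $\SL$ determinants~\cite{KK17,Fin22}. The new point here is a formula for every type. Extracting topological probabilities from a limit function on a character variety follows the approach to double dimers in~\cite{Ken14,BC21}.

\subsection{Discussion: which CFT describes the UST?}

Formula~\eqref{eq:limit} and property (EXP) say that $\LZ$ and $(\LZ_\tau)_{\tau\in\LT}$ determine each other. By (BAS), every polynomial gauge-invariant observable is a finite combination of Peano configurations. So for topological correlations, the answer is the symplectic fermion, coupled to flat connections for the group $\GG$. The odd translations in $\GG$ are generated by the fermionic zero modes, whose product is the nilpotent part of $\mathrm L_0$~\cite{Kau00}. The symmetries that make the theory logarithmic are thus the ones that $\SL$-connections omit.

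We do not construct a Virasoro action, and we do not describe the limit curves as Loewner chains. Theorems~\ref{thm:limit} and~\ref{thm:crossing} concern surfaces in which every boundary circle has a free part. Marked points in the bulk and entirely wired circles are covered on finite graphs, by Theorem~\ref{thm:exact}, but we do not take their scaling limits.

\subsection*{Organization}

Section~\ref{sec:basis} proves Theorem~\ref{thm:basis}. Section~\ref{sec:finite} treats finite graphs and bounds the inverse of $T$. Section~\ref{sec:limit} constructs the continuum partition function and proves the scaling limit results. Appendix~\ref{app:examples} contains examples, including the failure of $\SL$-connections.

\section{Gauge-invariant functions and topological types}\label{sec:basis}

We first show that $f_A$ is a topological invariant. We then put each type in a normal form, for which the leading term can be computed one triangle at a time. Lastly, we prove that the $f_\tau$ span $\LO(\Sigma)$.

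\subsection{Topological invariance}

For an odd vector $\xi$, we have $\xi^1q(\xi)=\xi^2q(\xi)=0$. Hence, for every polynomial $F$,
\begin{equation}\label{eq:delta}
q(\psi-\xi)F(\psi)=q(\psi-\xi)F(\xi)\qquad\text{and}\qquad\int\ud\psi\,q(\psi-\xi)F(\psi)=F(\xi).
\end{equation}
Thus $q$ acts as a delta function. For $g\in\GG$, we also have $q(g\psi-g\xi)=q(\psi-\xi)$ and $\int\ud\psi\,F(g\psi)=\int\ud\psi\,F(\psi)$. The factors $q(\cdot)$ and the integrals $\int\ud\psi$ are even, so they commute with everything. In particular, $f_\Gamma$ is a product over the components of $\Gamma$.

\begin{lemma}\label{lem:component}
Consider a component of $\Gamma$ and a vertex $o$ in it, chosen to be a node if there is one. Let $\gamma_1,\dots,\gamma_k$ be any free basis of the fundamental group of the component at $o$. Let $p_i$ be any paths in the component from $o$ to its other nodes. Then the factor of this component in $f_\Gamma$ is
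\begin{equation}\label{eq:component}
\prod_iq(\psi_i-g_{p_i}\psi_o)\ \prod_{j=1}^kq(\psi_o-g_{\gamma_j}\psi_o),
\end{equation}
integrated over $\psi_o$ if the component has no node.
\end{lemma}

\begin{proof}
Choose a spanning tree of the component, and let $p_v$ be the path in it from $o$ to $v$. Applying~\eqref{eq:delta} from the root outwards, the product over the tree edges becomes $\prod_{v\ne o}q(\psi_v-g_{p_v}\psi_o)$. In the presence of this product, every other edge contributes $q(\psi_o-g_\gamma\psi_o)$, where $\gamma$ is its fundamental cycle. Integrating out the vertices gives~\eqref{eq:component} for this choice of basis and paths.

By Nielsen's theorem, two bases of a free group are related by permutations, inversions, and moves that multiply one generator by another. The second product in~\eqref{eq:component} is invariant under all of these, since $q(\psi-g^{-1}\psi)=q(\psi-g\psi)$ and, by~\eqref{eq:delta},
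\[
q(\psi-g\psi)\,q(\psi-g'\psi)=q(\psi-g\psi)\,q(\psi-g'g\psi).
\]
In the presence of the second product, $g_\gamma\psi_o$ may be replaced by $\psi_o$ for every loop $\gamma$ in the component. Therefore the choice of the paths $p_i$ is also irrelevant.
\end{proof}

\begin{lemma}\label{lem:type}
The function $f_A$ depends only on $\tau(A)$, and it vanishes if $\tau(A)$ is not reduced.
\end{lemma}

\begin{proof}
The subsurface $S(A)$ deformation retracts to the graph. So the loops and paths in~\eqref{eq:component} may be chosen in the components of $S(A)$. If a component has no node, a change of variables shows that its base point is irrelevant. An isotopy changes the loops and paths only by homotopies, which proves the first claim.

If some Peano loop is contractible, choose one that bounds a disc containing no other Peano loop. If this disc is a component of $S(A)$, it contributes $\int\ud\psi_o\,1=0$. Otherwise the loop is a boundary circle of a component $S_0$ lying outside the disc. Since $\Sigma$ is not closed, $S_0$ has another boundary circle. Hence the loop belongs to a free basis of $\pi_1(S_0)$. Its holonomy is trivial, so it contributes $q(0)=0$.
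\end{proof}

\subsection{Normal coordinates}\label{subsec:normal}

Collapse each component of the free boundary to a point, and choose an ideal triangulation with these points as vertices. One exists because we excluded the disc with $N\le2$; see~\cite[Section~2]{FST08}. This decomposes $\Sigma$ into hexagons, whose sides alternate between pieces of the free boundary and \emph{cuts}. A cut is either a wired arc, or an \emph{interior} arc along which two hexagon sides are glued. The two sides may belong to the same hexagon. Let $\LS$ be the set of cuts. Number the three cut sides of each hexagon cyclically, by $i\in\Z/3\Z$.

Let $\MM$ be the set of $m\in\Z_{\ge0}^\LS$ such that
\begin{itemize}
\item $m_s\le1$ for every wired cut $s$; and
\item in each hexagon, the numbers $m_1,m_2,m_3$ on its cut sides satisfy the triangle inequalities.
\end{itemize}
Given $m\in\MM$, draw in each hexagon $m_i+m_{i+1}-m_{i+2}$ disjoint arcs from side $i$ to side $i+1$. Each cut $s$ then carries $2m_s$ endpoints, so the arcs glue up. Color the regions alternately, with the free boundary white. Let $S_m$ be the black region, together with a small half-disc at each node whose wired cut has $m_s=0$.

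The subsurface $S_m$ meets the cut $s$ in $m_s$ intervals, which we call \emph{bands} (the half-discs are not counted). Inside a hexagon, it consists of \emph{strips} joining two different sides, and possibly one \emph{tripod} joining all three. The tripod is present exactly when $m_1+m_2+m_3$ is odd. We then call the hexagon \emph{odd}. Let $\Gamma_m$ be the graph with a vertex for each strip, tripod and node, and an edge for each band. It is a deformation retract of $S_m$.

\begin{lemma}\label{lem:normal}
Every reduced type is the type of $S_m$ for some $m\in\MM$.
\end{lemma}

\begin{proof}
Choose a representative whose frontier is transverse to the interior cuts and meets them in the fewest points. No Peano loop lies inside a hexagon, since it would be contractible.

Suppose that an arc of the frontier inside a hexagon has both ends on the same side. If this side is interior, an innermost such arc can be pushed across it, contradicting minimality. If the side is wired, the arc bounds a half-disc component around the node, which we set aside.

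All remaining arcs join different sides. Both ends of each cut lie outside the subsurface, so the cut carries an even number $2m_s$ of endpoints. These numbers determine the arcs in each hexagon, and they satisfy the two conditions defining $\MM$.
\end{proof}

\subsection{Leading terms}\label{subsec:leading}

Introduce a variable $x_s\in\C^*$ for each cut, an odd variable $\mu_h$ for each hexagon, and an odd variable $\nu_s$ for each wired cut. We trivialize the connection over each hexagon $h$, and consider there the three affine functions
\[
\ell_1(\psi)=\psi^1,\qquad\ell_2(\psi)=\psi^2,\qquad\ell_3(\psi)=\mu_h-\psi^1-\psi^2 .
\]
For each $i$, the map $\psi\mapsto(\ell_i(\psi),\ell_{i+1}(\psi))$ belongs to $\GG$. Moreover,
\begin{equation}\label{eq:integrals}
\ell_i^2=0,\qquad\int\ud\psi\,1=\int\ud\psi\,\ell_i=0,\qquad\int\ud\psi\,\ell_i\ell_{i+1}=1,\qquad\int\ud\psi\,\ell_1\ell_2\ell_3=\mu_h .
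\end{equation}

Let $s$ be an interior cut, crossed in a fixed direction from side $i$ of $h$ to side $j$ of $h'$. Use primes for the functions of $h'$. We define the transport $g\in\GG$ across $s$ by
\begin{equation}\label{eq:transport}
\big(\ell'_j(g\psi),\,\ell'_{j+1}(g\psi)\big)=\big(x_s^{-1}\ell_{i+1}(\psi),\,-x_s\ell_i(\psi)\big).
\end{equation}
If a wired cut $s$ is side $i$ of $h$, we give its node the value $\psi$ determined by
\begin{equation}\label{eq:nodevalue}
\big(\ell_i(\psi),\,\ell_{i+1}(\psi)\big)=(0,\,-x_s\nu_s).
\end{equation}
The hexagons meet only along disjoint cuts, so these choices define a flat connection. This is the family in (TRI).

\begin{proposition}\label{prop:leading}
For $m\in\MM$, the function $f_m:=f_{\Gamma_m}$ has the form~\eqref{eq:tri}, with
\[
\varpi_m=\pm\prod_{h\text{ odd}}\mu_h\prod_{s\text{ wired},\ m_s=1}\nu_s .
\]
The numbers $T_{n,m}$ are integers, and $|T_{n,m}|\le(4|m|)^{|m|-|n|}$ for $n\le m$, $n\ne m$.
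\end{proposition}

\begin{proof}
Consider a band on an interior cut, joining pieces with variables $\psi$ and $\psi'$. Evaluate the unprimed functions at $\psi$ and the primed ones at $\psi'$. By~\eqref{eq:transport}, the band contributes
\begin{align*}
q(\psi'-g\psi)&=(\ell'_j-x_s^{-1}\ell_{i+1})(\ell'_{j+1}+x_s\ell_i)\\
&=x_s\,\ell'_j\ell_i+\ell'_j\ell'_{j+1}+\ell_i\ell_{i+1}-x_s^{-1}\,\ell_{i+1}\ell'_{j+1}.
\end{align*}
By~\eqref{eq:nodevalue}, a band on a wired cut contributes $x_s\,\ell_i\nu_s+\ell_i\ell_{i+1}$. Thus $f_m$ has degree at most $m_s$ in $x_s$, and the monomial $x^m$ arises only by taking the first term in every band.

With this choice, each strip or tripod receives one factor $\ell_i$ for each side $i$ that it touches. By~\eqref{eq:integrals}, a strip integrates to $\pm1$ and a tripod in $h$ integrates to $\pm\mu_h$. Each hexagon has at most one tripod, and each wired cut has at most one band. This gives the stated coefficient of $x^m$.

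For any other choice of terms, \eqref{eq:integrals} shows that the integral is zero or a signed monomial. Put $d=|m|-|n|$. A choice that contributes to $x^n$ differs from the first term in at most $d$ of the $|m|$ bands, and each band offers at most three alternatives. There are at most $(3|m|+1)^d\le(4|m|)^d$ such choices.
\end{proof}

\subsection{Completeness --- proof of Theorem~\ref{thm:basis}}

\begin{proposition}\label{prop:span}
The functions $f_\tau$, $\tau\in\LT$, span $\LO(\Sigma)$.
\end{proposition}

\begin{proof}
We first show that the functions $f_\Gamma$ span $\LO(\Sigma)$ when crossings are allowed. Their span is an algebra, since the product of two of them is the function of the union of the graphs, joined at the nodes.

Base the loops $g_j$ at the first node, and transport all node values there. By invariance under translations, an element of $\LO(\Sigma)$ is an $\SL$-invariant polynomial in the matrices $U_j$ and the odd vectors $g_j\psi_1-\psi_1$ and $\psi_i-\psi_1$. Put $\epsilon(v,w):=v^1w^2-v^2w^1$. By the first fundamental theorem of invariant theory~\cite{Pro76}, such invariants are generated by $\tr U_\gamma$ and $\epsilon(v,U_\gamma w)$, where $\gamma$ is a loop and $v,w$ are among these vectors. The theorem applies to odd vectors as well, because one may reduce to multilinear invariants by polarization.

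A component consisting of a cycle $\gamma$ without nodes has weight $\det(1-U_\gamma)=2-\tr U_\gamma$. This accounts for the traces. Next, $U_\gamma w$ is a difference of two vectors of the form $g_p\psi_i-\psi_1$. For any two vectors $v,w$ of this form,
\[
\epsilon(v,w)=q(v)+q(w)-q(v-w),
\]
and each term on the right is the function of a graph with a single edge. This proves the claim.

It remains to remove the crossings. For four odd vectors, write $q_{ij}=q(\psi_i-\psi_j)$, with indices modulo $4$. Then
\begin{equation}\label{eq:skein}
q_{13}\,q_{24}=\sum_{j=1}^4q_{j-1,j}\,q_{j,j+1}-q_{12}\,q_{34}-q_{14}\,q_{23}.
\end{equation}
This is the uncrossing rule of~\cite{KW11}. To check it, translate so that $\psi_4=0$. Then expand both sides, using $q_{ij}=q(\psi_i)+q(\psi_j)-\epsilon(\psi_i,\psi_j)$ and $\epsilon(\psi_1,\psi_2)\epsilon(\psi_2,\psi_3)=-q(\psi_2)\epsilon(\psi_1,\psi_3)$.

Put $\Gamma$ in general position. Around a crossing, trivialize the connection and subdivide the two edges by four new vertices. By Lemma~\ref{lem:component}, this does not change $f_\Gamma$. Identity~\eqref{eq:skein} then writes $f_\Gamma$ as a combination of graphs with one crossing fewer. By induction we reach embedded graphs, and Lemma~\ref{lem:type} finishes the proof.
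\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The first assertion is Lemma~\ref{lem:type}. By Proposition~\ref{prop:leading}, the functions $f_m$ are non-zero and pairwise distinct. So by Lemma~\ref{lem:type}, the types of the subsurfaces $S_m$ are reduced and pairwise distinct. With Lemma~\ref{lem:normal}, this gives the bijection $\LT\to\MM$ and proves (TRI).

Consider a non-trivial finite combination $\sum_m\lambda_mf_m$, and choose $m$ maximal with $\lambda_m\ne0$. The coefficient of $x^m\varpi_m$ in the combination is $\lambda_m$, so the combination is not zero. Together with Proposition~\ref{prop:span}, this proves (BAS).
\end{proof}

\section{Spanning forests on finite graphs}\label{sec:finite}

\subsection{Inversion --- proof of Theorem~\ref{thm:exact}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $q^2=0$, the integrand in~\eqref{eq:ZG} equals $\prod_e\big(1+c_e\,q(\psi_v-g_e\psi_u)\big)$. Expanding the product gives $Z_G=\sum_Af_A\prod_{e\in A}c_e$. Grouping the terms by type and using Lemma~\ref{lem:type}, we get the first identity. It implies $a_n(Z_G)=\sum_mT_{n,m}Z_m(G)$. Each interval of the partially ordered set $\MM$ is finite, so the unitriangular matrix $T$ has a unitriangular inverse. This gives the second identity.
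\end{proof}

In the scaling limit the sum in~\eqref{eq:exact} becomes infinite, and we will need the following bound.

\begin{lemma}\label{lem:inverse}
Put $D=|\LS|$. For $m\le n$ in $\MM$ with $m\ne n$, we have $|(T^{-1})_{m,n}|\le(8D|n|)^{|n|-|m|}$.
\end{lemma}

\begin{proof}
The entry $(T^{-1})_{m,n}$ is the sum of $(-1)^k\prod_{j=1}^kT_{n_{j-1},n_j}$ over the strictly increasing chains $m=n_0,\dots,n_k=n$. Put $d=|n|-|m|$. By Proposition~\ref{prop:leading}, each product is at most $(4|n|)^d$ in absolute value. Every chain is a subset of a monotone lattice path from $m$ to $n$. There are at most $D^d$ such paths, and each contains at most $2^d$ chains.
\end{proof}

\subsection{Computation --- proof of Corollary~\ref{cor:poly}}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
The case $k=1$ of the first claim is the matrix-tree theorem, so let $k\ge2$. Remove $k$ disjoint discs, each touching the graph only at one marked vertex. The marked vertices become the nodes of a marked surface $\Sigma$ of fixed topology.

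Let $L$ be the size of the graph. After adding edges of conductance zero, we may assume that the embedding is cellular. From spanning trees of the graph and its dual, we find $r$ arcs that cut $\Sigma$ into a disc and cross each edge a bounded number of times. Complete them to a decomposition into hexagons. In the gauge that is trivial on the disc, the transport along each edge has entries of bounded degree in $x$.

The coefficient in $Z_G$ of each odd monomial is then a Pfaffian of size $O(L)$, and a Laurent polynomial of degree $O(L)$ in $D$ variables. It can be found by interpolation from $L^{O(D)}$ values. By~\eqref{eq:exact}, $Z_m(G)=0$ unless $|m|=O(L)$. For such $m$, the function $f_m$ is the integral of a product of $O(L)$ linear forms. Its coefficients are determinants, and they are computed in the same way.

We now solve the triangular system. It has polynomial size, and by Lemma~\ref{lem:inverse} its inverse has entries with $O(L\log L)$ digits. Lastly, we add up $Z_m(G)$ over those $m$ for which $\Gamma_m$ is a forest of the required kind.

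For the second claim, delete the $k$ edges from a spanning tree that contains them. What remains is a forest in which every tree contains an endpoint of a deleted edge. Mark these endpoints and the two given vertices. The partition of the marked vertices determines whether adding the $k$ edges back gives a tree whose path uses all of them. So the first claim applies.
\end{proof}

\section{Scaling limit}\label{sec:limit}

We write the discrete and the continuum partition functions as Pfaffians of operators on the same Hilbert space. The main estimate is a uniform decay of singular values (Lemma~\ref{lem:singular}). It makes the coefficients $a_n$ decay fast enough to compensate for the growth in Lemma~\ref{lem:inverse}. Throughout, $\delta$ is small, and the constants $C,c$ do not depend on $\delta$. We write $\lambda_1(K)\ge\lambda_2(K)\ge\cdots$ for the singular values of an operator $K$.

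\subsection{The continuum partition function}\label{subsec:continuum}

\subsubsection*{Function spaces}
Let $\LL$ be the real Hilbert space of square-integrable one-forms on $\Sigma$, and let $W=\bigcup_iW_i$. For a relatively open set $O\subset\Sigma$, consider the Lipschitz functions that vanish on $W$ and have compact support in $O$. Let $H(O)$ be their closure in the norm $\|\ud u\|$, and let $P_O$ be the orthogonal projection of $\LL$ onto $\ud H(O)$.

The surface is connected and is a finite union of bi-Lipschitz images of triangles. Hence $H(\Sigma)$ embeds compactly in $L^2(\Sigma)$. Subdivide these triangles and apply the Poincar\'e inequality on each piece. For every $p\ge1$, this gives a subspace of $H(\Sigma)$ of codimension at most $Cp$ on which
\begin{equation}\label{eq:weyl}
\|u\|_{L^2}^2\le p^{-1}\|\ud u\|^2 .
\end{equation}

Choose $r$ disjoint arcs of zero area, called \emph{slits}, which end on the free boundary and whose complement $O_1$ is simply connected. Let $O_2$ be a union of disjoint thin rectangles around the slits, disjoint from $W$. The set $O_0:=O_1\cap O_2$ has $2r$ components $Q_a$. Let $\one_a$ denote multiplication by the indicator of $Q_a$, and put
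\begin{gather*}
\Pi_0=P_{O_0},\qquad\Pi_1=P_{O_1}-P_{O_0},\qquad\Pi_2=P_{O_2}-P_{O_0},\\
B_a=\Pi_2\one_a\Pi_1,\qquad B=\sum_aB_a=\Pi_2\Pi_1 .
\end{gather*}
The $\Pi_j$ are orthogonal projections. We show in Lemma~\ref{lem:singular} that the $B_a$ are of trace class.

\subsubsection*{The action}
Trivialize the connection over $O_1$ and over $O_2$. On $Q_a$, the transition from the second trivialization to the first is a constant $g_a=(U_a,\theta_a)\in\GG$. The node values $\psi_i$ are read in the first trivialization.

Fix a Lipschitz function $\zeta$ that equals $0$ near the slits and $1$ near $\Sigma\setminus O_2$. Fix also Lipschitz functions $k_i$ that vanish near the slits, equal $1$ on $W_i$, and vanish on the other wired arcs. The formula
\[
\Xi:=\sum_i\psi_i\,k_i+\sum_a\theta_a\,\one_a(1-\zeta)\qquad\text{on }O_1
\]
defines a section with the prescribed node values. It extends across the slits, because near them it is the zero section of the second trivialization. Its differential is
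\[
\Omega:=\sum_b\vartheta_b\,\omega_b,
\]
where the pairs $(\vartheta_b,\omega_b)$ are $(\psi_i,\ud k_i)$ and $(\theta_a,-\one_a\ud\zeta)$.

For odd vectors of one-forms, write $[\Psi,\Psi']:=\langle\Psi^1,\Psi'^2\rangle+\langle\Psi'^1,\Psi^2\rangle$, with the scalar product extended bilinearly. This pairing is symmetric and $\SL$-invariant. Let $\alpha_j$ be an odd vector of forms in the range of $\Pi_j$, for $j=0,1,2$, and set
\begin{equation}\label{eq:Psi}
\Psi=\alpha_0+\alpha_1+\sum_aU_a\one_a\alpha_2+\Omega .
\end{equation}
Each $\one_a$ preserves the range of $\Pi_0$, which is orthogonal to the ranges of $\Pi_1$ and $\Pi_2$. Therefore the action $\frac12[\Psi,\Psi]$ equals $S_0+S_1$, where
\begin{equation}\label{eq:S}
\begin{split}
S_0&=\tfrac12\sum_{j=0}^2[\alpha_j,\alpha_j],\\
S_1&=\sum_a[B_a\alpha_1,U_a\alpha_2]+\Big[\alpha_0+\alpha_1+\sum_aU_a\one_a\alpha_2,\ \Omega\Big]+\tfrac12[\Omega,\Omega].
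\end{split}
\end{equation}

\subsubsection*{Fredholm Pfaffians}
Let $J$ be the standard skew form on $\mathcal K\otimes\C^2$, where $\mathcal K$ is a real Hilbert space. For a skew form $K$ of finite rank, $\Pf(J+K)$ is an ordinary Pfaffian, normalized by $\Pf(J)=1$. Its square is $\det(1+J^{-1}K)$, so
\begin{equation}\label{eq:pfbound}
|\Pf(J+K)|^2\le\prod_k\big(1+\lambda_k(K)\big).
\end{equation}
Suppose that $K_n\to K$ in trace norm. The entire functions $z\mapsto\Pf(J+zK_n)$ equal $1$ at $z=0$, and their squares converge locally uniformly~\cite[Chapter~3]{Sim05}. By Vitali's theorem, the functions themselves converge. Thus $\Pf(J+K)$ extends continuously to all trace class skew forms, and~\eqref{eq:pfbound} persists.

Let $I$ be a subset of even cardinality of the odd variables $\vartheta_b^1,\vartheta_b^2$, and let $\vartheta_I$ be their ordered product. Restrict $S_0+S_1$ to the variables $\alpha_j$ and those in $I$. Write the resulting skew form as $J+K_I$, where $J$ is the form of $S_0$, extended by the standard form on $\C^I$. Then $K_I$ consists of the blocks $U_a\otimes B_a$ and an operator of bounded rank. Its entries are affine in the matrices $U_a$.

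\begin{definition}\label{def:Z}
The continuum partition function is
\begin{equation}\label{eq:Z}
\LZ(\Sigma;g,\psi):=\frac{1}{\det(1-B^*B)}\sum_I\vartheta_I\,\Pf(J+K_I).
\end{equation}
\end{definition}

In finite dimensions, the sum in~\eqref{eq:Z} is the ratio of Gaussian integrals $\int e^{S_0+S_1}\big/\int e^{S_0}$ over the variables $\alpha_j$. The denominator in~\eqref{eq:Z} is the value of this ratio for the trivial connection and zero node values.

Let us check that the denominator is positive. Since $B$ is a product of two projections and is of trace class, it suffices to show that their ranges meet only in $0$. If $u\in H(O_1)\cap H(O_2)$, then both $\zeta u$ and $(1-\zeta)u$ lie in $H(O_0)$, and hence so does $u$. If in addition $\ud u$ is orthogonal to $\ud H(O_0)$, then $u=0$.

\subsection{The discrete partition function}

Call a continuous function \emph{piecewise affine} if it is affine in each chart. Write $I^\delta$ for piecewise affine interpolation. Let $V(O)$ be the set of vertices outside $W$ whose closed star lies in $O$. Let $H^\delta(O)\subset H(O)$ be the space of piecewise affine functions that vanish at all other vertices. Put
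\[
\ud^\delta u:=(\sigma^\delta)^{1/2}\ud u,
\]
and let $P^\delta_O$ be the projection of $\LL$ onto $\ud^\delta H^\delta(O)$. Define $\Pi^\delta_j,B^\delta_a,B^\delta$ from these projections as before. Define $\omega_b^\delta$ by replacing $\ud k_i$ and $\ud\zeta$ with $\ud^\delta I^\delta k_i$ and $\ud^\delta I^\delta\zeta$. These data give skew forms $K_I^\delta$.

\begin{lemma}\label{lem:discrete}
The ratio $Z_{G^\delta}/Z_\circ^\delta$ is given by~\eqref{eq:Z}, with $B^\delta$ and $K_I^\delta$ in place of $B$ and $K_I$.
\end{lemma}

\begin{proof}
The integration variables in~\eqref{eq:ZG} describe a piecewise affine section $\psi$ with the given node values. Apply~\eqref{eq:energy} in a trivialization over each triangle. It shows that the exponent in~\eqref{eq:ZG} is $\frac12[\ud^\delta\psi,\ud^\delta\psi]$. We may compute this in the first trivialization, which is defined almost everywhere.

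Write $V_j=V(O_j)$. Then $V_1\cap V_2=V_0$, and $V_1\cup V_2$ contains all vertices outside $W$. Hence $\psi$ is uniquely a sum $I^\delta\Xi+\phi_0+\phi_1+\phi_2$, with $\phi_j$ having components in $H^\delta(O_j)$ and $\alpha_j:=\ud^\delta\phi_j$ in the range of $\Pi_j^\delta$. Here $\phi_2$ is written in the second trivialization, and the other terms in the first. Then $\ud^\delta\psi$ has the form~\eqref{eq:Psi}.

Up to a shift, the values of $\psi$ on $V_1\setminus V_0$ are those of $\phi_1$. Its values on $V_2\setminus V_0$, in the second trivialization, are those of $\phi_2$. The remaining values, on $V_0$, then determine $\phi_0$. Thus the change of variables to $(\alpha_0,\alpha_1,\alpha_2)$ is block triangular, and its diagonal blocks do not depend on the connection. Its Jacobian cancels when we divide by the integral for the trivial connection and zero node values. That integral is $Z_\circ^\delta$.
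\end{proof}

\begin{lemma}\label{lem:projections}
For every Lipschitz function $u$, we have $\ud^\delta I^\delta u\to\ud u$ in $\LL$. For every open set $O$, we have $P^\delta_O\to P_O$ strongly.
\end{lemma}

\begin{proof}
The forms $\ud^\delta I^\delta u$ are uniformly bounded. They converge to $\ud u$ in measure, because $u$ is differentiable almost everywhere and the exceptional triangles have vanishing total area. This proves the first claim. It follows that every element of $\ud H(O)$ is a strong limit of elements of $\ud^\delta H^\delta(O)$.

Conversely, $(\sigma^\delta)^{-1/2}\to\mathrm{Id}$ strongly, and $\ud H^\delta(O)\subset\ud H(O)$. So every weak limit of elements of $\ud^\delta H^\delta(O)$ lies in $\ud H(O)$. These two facts give strong convergence of the projections.
\end{proof}

\subsection{Decay of singular values}

The next proof uses the iteration of Caccioppoli's inequality from~\cite{BH03}.

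\begin{lemma}\label{lem:singular}
We have $\lambda_k(B_a^\delta)\le C\exp(-ck^{1/3})$ for all $k$. The same bound holds for $B_a$, and $B^\delta_a\to B_a$ in trace norm.
\end{lemma}

\begin{proof}
Write $\LE(u,v)=\langle\ud^\delta u,\ud^\delta v\rangle$, $\LE(u)=\LE(u,u)$, and $\LE_a(u,v)=\langle\one_a\ud^\delta u,\ud^\delta v\rangle$. In this proof, products of functions are taken at the vertices and then interpolated. Multiplication by a fixed Lipschitz function is bounded on $H^\delta(\Sigma)$ for the norm $\LE^{1/2}$, uniformly in $\delta$. This follows by estimating on each triangle and using the Poincar\'e inequality.

Let $u\in H^\delta(O_1)$ and $v\in H^\delta(O_2)$ be such that $\ud^\delta u$ and $\ud^\delta v$ lie in the ranges of $\Pi_1^\delta$ and $\Pi_2^\delta$. Then $\langle B_a^\delta\ud^\delta u,\ud^\delta v\rangle=\LE_a(u,v)$. Moreover,
\begin{equation}\label{eq:harmonic}
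\LE_a(u,w)=\LE_a(w,v)=0\qquad\text{for all }w\in H^\delta(O_0).
\end{equation}

\smallskip\noindent\textbf{Step 1: Localization.}
Both $(1-\zeta)u$ and $\zeta v$ belong to $H^\delta(O_0)$. Using~\eqref{eq:harmonic} twice,
\[
\LE_a(u,v)=\LE_a(\zeta u,v)=\LE_a\big(\zeta u,(1-\zeta)v\big)-\LE_a\big((1-\zeta)u,\zeta v\big).
\]
A triangle on which $\zeta$ is identically $0$ or identically $1$ contributes to neither term. All other triangles lie in a fixed compact set $M\subset O_0$. Therefore, if $\eta=1$ on $M$, we may replace $u$ by $\eta u$ on the right-hand side. This gives
\begin{equation}\label{eq:local}
\|B^\delta_a\,\ud^\delta u\|\le C\,\LE(\eta u)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 2: Caccioppoli's inequality.}
Suppose that $\eta$ is Lipschitz and vanishes at all vertices outside $V_0$. Then $\LE(u,\eta^2u)=0$ by~\eqref{eq:harmonic}. Expanding on each edge, we get
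\begin{equation}\label{eq:cacc}
\LE(\eta u)=\sum_ec_e\,u(e^+)u(e^-)\big(\eta(e^+)-\eta(e^-)\big)^2\le C\,\mathrm{Lip}(\eta)^2\,\|\eta'u\|_{L^2}^2,
\end{equation}
for any $\eta'$ that equals $1$ within distance $C\delta$ of the support of $\eta$.

\smallskip\noindent\textbf{Step 3: Iteration.}
Let $1\le L\le c/\delta$. Using the distance to $M$, choose cutoffs $\eta_0\equiv1,\eta_1,\dots,\eta_L$ with Lipschitz constants at most $CL$. We can arrange that $\eta_L=1$ on $M$, and that~\eqref{eq:cacc} applies to each pair $(\eta,\eta')=(\eta_{j+1},\eta_j)$.

Require that $\eta_ju$ lie in the subspace of~\eqref{eq:weyl} for $j=0,\dots,L-1$. This imposes at most $CpL$ linear conditions on $u$. Under these conditions,
\[
\LE(\eta_{j+1}u)\le CL^2p^{-1}\,\LE(\eta_ju)\le e^{-2}\,\LE(\eta_ju),
\]
provided that $p$ is a large enough constant multiple of $L^2$. By~\eqref{eq:local}, the norm of $B_a^\delta$ is at most $Ce^{-L}$ on a subspace of codimension at most $CL^3$. For $L>c/\delta$ the same holds trivially, since $B_a^\delta$ has rank at most $C\delta^{-2}\le CL^2$. This proves the bound on the singular values.

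\smallskip\noindent\textbf{Step 4: Convergence.}
By Lemma~\ref{lem:projections}, $B_a^\delta\to B_a$ strongly. Singular values are lower semicontinuous under strong convergence, so $B_a$ satisfies the same bound. In particular, it is compact.

Suppose that $\alpha^\delta\to0$ weakly in $\LL$, and write $\Pi_1^\delta\alpha^\delta=\ud^\delta u^\delta$. Then $u^\delta\to0$ weakly in $H(\Sigma)$, and hence strongly in $L^2(\Sigma)$. By~\eqref{eq:local} and~\eqref{eq:cacc} with $\eta'\equiv1$, we have $\|B_a^\delta\alpha^\delta\|\le C\|u^\delta\|_{L^2}\to0$. Together with the strong convergence and the compactness of $B_a$, this gives $\|B_a^\delta-B_a\|\to0$. The uniform bound on singular values upgrades this to convergence in trace norm.
\end{proof}

\begin{proposition}\label{prop:convergence}
Put $\|U\|=\max(2,\max_a\|U_a\|)$. The coefficient of each $\vartheta_I$ in $Z_{G^\delta}/Z_\circ^\delta$ is at most $\exp(C\log^4\|U\|)$ in absolute value. It converges to the corresponding coefficient of $\LZ$, locally uniformly in the matrices $U_a$.
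\end{proposition}

\begin{proof}
Regard $K_I^\delta$ and $K_I$ as forms on the fixed space $(\LL^3\otimes\C^2)\oplus\C^I$, by inserting the projections $\Pi_j^\delta$ and $\Pi_j$. This does not change the Pfaffians. The blocks $B_a^\delta$ converge in trace norm by Lemma~\ref{lem:singular}. The remaining terms have bounded rank, and they converge in norm by Lemma~\ref{lem:projections}. Also $\det(1-B^{\delta*}B^\delta)\to\det(1-B^*B)>0$. The convergence now follows from Lemma~\ref{lem:discrete}.

By Lemma~\ref{lem:singular}, $\lambda_k(K_I^\delta)\le C\|U\|\exp(-ck^{1/3})$. At most $C\log^3\|U\|$ of these bounds exceed $1$, and the others sum to at most $C\log^3\|U\|$. Hence the product in~\eqref{eq:pfbound} is at most $\exp(C\log^4\|U\|)$.
\end{proof}

In particular, $\LZ$ does not depend on the choice of the slits, the rectangles, or the functions $\zeta$ and $k_i$.

\subsection{Proofs of Theorems~\ref{thm:limit} and~\ref{thm:crossing}}

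\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The first assertion is Proposition~\ref{prop:convergence}. Restrict now to the family of Section~\ref{subsec:leading}. The transitions $g_a$ and the node values are obtained by composing a bounded number of the maps~\eqref{eq:transport}. So on the torus $\{|x_s|=R\text{ for all }s\}$, with $R\ge2$, we have $\|U\|\le R^C$. On this torus, each $\vartheta_b$ is linear in the variables $\mu_h,\nu_s$, with coefficients at most $R^C$. Proposition~\ref{prop:convergence} and Cauchy's formula give
\[
\big|a_n(Z_{G^\delta}/Z_\circ^\delta)\big|\le R^{-|n|}\exp(C\log^4R)\qquad\text{and}\qquad a_n(Z_{G^\delta}/Z_\circ^\delta)\to a_n(\LZ).
\]
Taking $\log R$ to be a small multiple of $|n|^{1/3}$, we obtain
\begin{equation}\label{eq:an}
\big|a_n(Z_{G^\delta}/Z_\circ^\delta)\big|\le C\exp(-c|n|^{4/3}).
\end{equation}

By Lemma~\ref{lem:inverse}, $|(T^{-1})_{m,n}|\le\exp(C|n|\log(2+|n|))$. Hence~\eqref{eq:an} lets us pass to the limit in the second identity of~\eqref{eq:exact} by dominated convergence. This proves~\eqref{eq:limit}. Summing the same bounds over $n\ge m$ gives (DEC).

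For a fixed connection, the coefficients of $f_m$ are at most $C^{|m|+1}$. Indeed, $f_m$ is obtained by contracting $O(|m|)$ tensors of bounded size from a fixed finite list. So (DEC) lets us pass to the limit in the first identity of~\eqref{eq:exact}, which gives (EXP).

It remains to prove (INV). On $\Sigma'$, use the images under $\Phi$ of the slits, rectangles and hexagons. By~\eqref{eq:limit}, it suffices to show that the two functions $\LZ$ agree. Pull-back by $\Phi$ is an isometry between the spaces $\LL$.

The space $H(O)$ is also the closure of the \emph{continuous} functions of finite energy that vanish on $W$ and have compact support in $O$. To see this, truncate such a function near the value $0$, approximate it by Lipschitz functions, and multiply by a cutoff. This description is conformally invariant. Therefore pull-back preserves the operators $\Pi_j$, $\one_a$ and $B_a$.

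By the same description, the pull-backs of the functions $\zeta$ and $k_i$ chosen on $\Sigma'$ are limits, in energy, of admissible Lipschitz choices on $\Sigma$. All such choices give the same $\LZ$, and~\eqref{eq:Z} is continuous in the forms $\omega_b$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crossing}]
Let $u_b^\delta$ be the discrete harmonic function with the same values on $W$ as $u_b$. By the matrix-tree theorem and Schur's complement formula,
\[
\frac1{Z_\circ^\delta}\sum_\tau\LM_{\tau,\beta}\,Z_\tau(G^\delta)=\det\big(\langle\ud^\delta u_b^\delta,\ud^\delta u_{b'}^\delta\rangle\big),
\]
where $b$ and $b'$ run over all blocks but one. With $k_b=\sum_{i\in b}k_i$, Lemma~\ref{lem:projections} gives
\[
\ud^\delta u_b^\delta=(1-P_\Sigma^\delta)\,\ud^\delta I^\delta k_b\ \longrightarrow\ (1-P_\Sigma)\,\ud k_b=\ud u_b .
\]
So the determinant converges to $\mathcal F_\beta$. This limit is positive: $\Sigma$ is connected and all the $u_b$ vanish on the omitted block, so the forms $\ud u_b$ are linearly independent. The limit of each probability now follows from~\eqref{eq:proba} and~\eqref{eq:limit}. Property (DEC) gives convergence in total variation.
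\end{proof}

\appendix

\section{Examples}\label{app:examples}

\subsubsection*{The disc}
Here $r=0$, and the connection is trivial. Completing the square in~\eqref{eq:S} gives
\[
\LZ=\exp\Big(\sum_{i,j}\Lambda_{ij}\,\psi_i^1\psi_j^2\Big),\qquad\Lambda_{ij}=\langle\ud u_{\{i\}},\ud u_{\{j\}}\rangle .
\]
The set $\MM$ is finite, and each $\LZ_\tau$ is a polynomial in the response matrix $\Lambda$ with integer coefficients, as in~\cite{KW11}. The ratios in Theorem~\ref{thm:crossing} are those that~\cite{LPW} expresses by Coulomb gas integrals.

\subsubsection*{The annulus with one wired arc}
There is a single hexagon. Its sides $1$ and $2$ are glued along a cut with variable $x$, and side $3$ is wired, with variables $y$ and $\nu$. By~\eqref{eq:transport} and~\eqref{eq:nodevalue}, the holonomy and the node value are
\[
g\psi=(x\psi^1-x^{-1}\psi^2+\mu,\ x^{-1}\psi^2),\qquad\psi_1=(-y\nu,\ \mu+y\nu).
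\]
The type $(k,0)$ consists of $k$ rings around the hole and an isolated node. In the type $(k,1)$, with $k\ge1$, the outermost ring is attached to the node. Lemma~\ref{lem:component} gives
\[
f_{(k,0)}=(2-x-x^{-1})^k,\qquad f_{(k,1)}=(x-1)\,y\,\nu\mu\,(2-x-x^{-1})^{k-1},
\]
in agreement with Proposition~\ref{prop:leading}.

\subsubsection*{The pair of pants}
Put one wired arc on each boundary circle, and fix a tripod joining the three nodes. For $n\in\Z^3$, let $\tau(n)$ be the type obtained by twisting its $i$th leg $n_i$ times around the $i$th circle. These types are pairwise distinct, since the homotopy classes of the paths between the nodes determine $n$.

\begin{lemma}\label{lem:pants}
For every $\SL$-connection, that is, whenever all translation parts vanish,
\[
\sum_{n\in\{0,1\}^3}(-1)^{n_1+n_2+n_3}f_{\tau(n)}=0 .
\]
\end{lemma}

\begin{proof}
Let $\phi_i$ be the transport of $\psi_i$ to the center of the tripod. It depends on $n$ only through $n_i$, and $f_{\tau(n)}=q(\phi_1-\phi_2)\,q(\phi_1-\phi_3)$. This is homogeneous of degree four in $\phi_1,\phi_2,\phi_3$. So each of its monomials has degree two in some $\phi_i$, and hence contains the factor $q(\phi_i)$. For a linear connection, $q(\phi_i)=q(\psi_i)$. The monomial is then independent of $n_i$, and the alternating sum annihilates it.
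\end{proof}

By Theorem~\ref{thm:basis}, this relation disappears once the odd translations are included.

\end{document}
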